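\documentclass[reqno,10pt]{amsart}
\usepackage[top=2.8cm,bottom=2.7cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\deq}{\mathrel{\mathop:}=}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\hP}{\widehat{\mathbb{P}}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\caQ}{\mathcal{Q}}
\newcommand{\caH}{\mathcal{H}}
\newcommand{\caJ}{\mathcal{J}}
\newcommand{\caG}{\mathcal{G}}
\newcommand{\sA}{\mathsf{A}}
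\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\wt}{\widetilde}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The lower Tracy--Widom tail with general population]{The Lower Tracy--Widom Tail for Real Sample Covariance Matrices with General Population under the Optimal Tail Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu_1$ be the largest eigenvalue of $X^*\Sigma X$, where $X$ is a real $M\times N$ matrix with independent centered entries of variance $1/N$, $\Sigma$ is a diagonal sub-critical population, and $N/M\to d\in(0,\infty)$. Lee and Schnelli proved that $\P(\gamma_0N^{2/3}(\mu_1-E_+)\le s)\to F_1(s)$ for fixed $s$ when the entries have subexponential decay. We show that the logarithms of the two sides remain asymptotically equal on the whole range $0\le -s\ll N^{2/3}$. Thus the lower tail is $\exp(-(1+o(1))|s|^3/24)$ down to probabilities $\ee^{-o(N^2)}$, and this range is optimal. No sub-Gaussianity, symmetry or smoothness of the entries is required. For i.i.d.\ entries, the strengthened limit theorem holds if and only if $u^4\,\P(|\sqrt Nx_{11}|>u)\to0$ as $u\to\infty$.
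\end{abstract}

\maketitle

\section{Introduction}

The largest eigenvalue of a sample covariance matrix is a basic statistic for high-dimensional data. We study it for the model
\begin{equation}
\caQ=(\Sigma^{1/2}X)(\Sigma^{1/2}X)^*,
\end{equation}
in which the data matrix $X$ is real, of size $M\times N$ with $M$ comparable to $N$, and has independent entries. The population $\Sigma$ is deterministic. For diagonal sub-critical $\Sigma$ and entries with subexponential decay, Lee and Schnelli~\cite{LS} proved that the largest eigenvalue $\mu_1$ of $\caQ$ satisfies
\begin{equation}\label{TW}
F_{1,N}(s)\deq\P\big(\gamma_0N^{2/3}(\mu_1-E_+)\le s\big)\longrightarrow F_1(s),\qquad(s\in\R),
\end{equation}
where $F_1$ is the type-1 Tracy--Widom distribution function and $E_+$, $\gamma_0$ are explicit.

It is known that $\log F_1(s)\sim-|s|^3/24$ as $s\to-\infty$; see~\cite{BBD}. The limit \eqref{TW} does not say how much of this tail is present at finite $N$. Our main result, Theorem~\ref{thm main}, is that
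\begin{equation}\label{goal}
\frac{\log F_{1,N}(s_N)}{\log F_1(s_N)}\longrightarrow1\qquad\text{whenever}\quad\sup_Ns_N<\infty,\quad |s_N|=o(N^{2/3}).
\end{equation}
This holds under the hypotheses of~\cite{LS}. For i.i.d.\ entries it holds precisely when their tail is $o(u^{-4})$, a condition slightly weaker than a finite fourth moment.

Let us compare this with earlier work. For fixed $s$, the complex Gaussian analogue of \eqref{TW} is due to El Karoui~\cite{Ek}, and universality with respect to the entries was proved in~\cite{BPZ,KY}. Ding and Yang~\cite{DY} found the necessary and sufficient tail condition for \eqref{TW}. Other spectral edges were treated in~\cite{FJ}, and data with dependent coordinates recently in~\cite{CL,MFM}. Polynomial rates of convergence~\cite{SX} give information on the lower tail only for $|s|=O((\log N)^{1/3})$. This is also the range of the Green function comparison of Erd\H{o}s and Xu~\cite{EX}.

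Deeper in the lower tail, the results known to us concern invariant ensembles. For Laguerre $\beta$-ensembles, which include Gaussian $X$ with $\Sigma=1$, bounds with the correct cubic exponent were obtained in~\cite{LR,BGHK}. The closest result to ours is by Baslingker, Basu, Bhattacharjee and Krishnapur~\cite{BBBK}. They obtained the sharp constant for these ensembles, in the upper bound for $|s|\le N^{1/6-\epsilon}$ and in the lower bound for $|s|\le N^{1/9-\epsilon}$. For $|s|$ of order $N^{2/3}$, the rate can be computed from the joint eigenvalue density~\cite{VMB,WZ}. Large deviations at speed $N$, which govern the upper tail, were studied for general populations in~\cite{HM}.

Weak tail assumptions cause a specific difficulty. A few large entries can move many eigenvalues upward, at a cost far below that of the event in \eqref{goal}; compare~\cite{BC}. We therefore cannot condition on a local law, and our estimates on quadratic forms have to be one-sided. We replace the constraint $\mu_1<E$ by the weight $\exp(-\theta\Tr(E-X^*\Sigma X)^{-1})$, take a Legendre transform in $E$, and follow the resulting free energy as $\theta$ grows. Although the weight changes the law of $X$ drastically, the conditional law of one row given the others is only mildly tilted. This leads to a loop equation at real spectral parameters. The equation leaves a possible upward shift of the spectrum undetermined, but the derivative of the free energy does not depend on that shift. At the end the shift is excluded by Jensen's inequality and by \eqref{TW} at a single point.

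Several ingredients have precedents. We use the linearization and the sum rules of~\cite{LS}. The trace of the resolvent serves as a barrier in~\cite{BSS,SV}. Sub-Gaussian lower tails under fourth moment assumptions are the theme of~\cite{Ol}. The entropy argument in Lemma~\ref{lem LD} is a variant of pinning~\cite{Mon}, and deriving concentration at a maximizer of a perturbed free energy is a device used for spin glasses in~\cite{Mou}. The limiting loop equation is solved by the classical one-cut calculation for Coulomb gases.

Section~\ref{sec def} contains the statements, and Section~\ref{sec prelim} two lemmas on quadratic forms, whose proofs are in the appendices. In Section~\ref{sec main proof} we deduce the main theorem from Proposition~\ref{prop free} on the free energy. Section~\ref{sec lin} provides resolvent identities and a rough large deviation bound. Proposition~\ref{prop free} is proved in Sections~\ref{sec flow} and~\ref{sec loop}.

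\section{Definitions and Main Result}\label{sec def}

\subsection{Sample covariance matrix with general population}

\begin{definition}\label{def X}
The data matrix $X=(x_{\alpha j})$ is an $M\times N$ matrix, $N/M\to d\in(0,\infty)$, with independent real entries such that $\E x_{\alpha j}=0$, $\E x_{\alpha j}^2=1/N$ and
\begin{equation}\label{tail}
\lim_{u\to\infty}\ \sup_{N,\alpha,j}\ u^4\,\P\big(|\sqrt Nx_{\alpha j}|>u\big)=0.
\end{equation}
\end{definition}

Let $\sigma_1\ge\dots\ge\sigma_M>0$ be the eigenvalues of $\Sigma$. We mostly work with the $N\times N$ matrix $Q\deq X^*\Sigma X$, whose eigenvalues $\mu_1\ge\dots\ge\mu_N$ agree with those of $\caQ$ apart from zeros.

\subsection{The edge of the deformed Marchenko--Pastur law}

Define $\xi_+\in(0,1/\sigma_1)$, the upper edge $E_+$ and the scaling factor $\gamma_0$ by
\begin{equation}\label{edge}
\frac1N\sum_\alpha\Big(\frac{\sigma_\alpha\xi_+}{1-\sigma_\alpha\xi_+}\Big)^2=1,\quad
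E_+=\frac1{\xi_+}+\frac1N\sum_\alpha\frac{\sigma_\alpha}{1-\sigma_\alpha\xi_+},\quad
\frac1{\gamma_0^3}=\frac1{\xi_+^3}+\frac1N\sum_\alpha\Big(\frac{\sigma_\alpha}{1-\sigma_\alpha\xi_+}\Big)^3.
\end{equation}
Our condition on the population is that of~\cite{Ek,LS}.

\begin{assumption}\label{ass Sigma}
We have $\liminf_N\sigma_M>0$, $\limsup_N\sigma_1<\infty$ and $\limsup_N\sigma_1\xi_+<1$.
\end{assumption}

\subsection{Main result}

We use the following known theorem.

\begin{theorem}[\cite{LS} for (a), \cite{DY} for (b) and the converse]\label{thm known}
Let $X$ be as in Definition~\ref{def X}, and let $\Sigma$ be diagonal and satisfy Assumption~\ref{ass Sigma}. Then \eqref{TW} holds in each of the following cases:
\begin{itemize}
\item[(a)] $\P(|\sqrt Nx_{\alpha j}|>u)\le C\ee^{-u^\vartheta}$ for some constants $C,\vartheta>0$;
\item[(b)] the variables $\sqrt Nx_{\alpha j}$ have a common law that does not depend on $N$.
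\end{itemize}
Conversely, if the common law in {\rm(b)} has mean zero and variance one but violates \eqref{tail}, then \eqref{TW} fails.
\end{theorem}

\begin{theorem}\label{thm main}
Let $X$ be as in Definition~\ref{def X}, let $\Sigma$ be diagonal and satisfy Assumption~\ref{ass Sigma}, and suppose that {\rm(a)} or {\rm(b)} holds. Then \eqref{goal} holds. In particular, for $1\ll s\ll N^{2/3}$,
\begin{equation}\label{eq main}
\P\big(\gamma_0N^{2/3}(\mu_1-E_+)\le-s\big)=\exp\Big(-\frac{s^3}{24}\,(1+o(1))\Big).
\end{equation}
In case {\rm(b)}, condition \eqref{tail} is also necessary for \eqref{goal}.
\end{theorem}

\begin{remark}
The proof of \eqref{eq main} uses (a) or (b) only through the inequality $\liminf_N\P(\mu_1\le E_+)>0$. Hence \eqref{TW} implies \eqref{goal} for every $X$ as in Definition~\ref{def X}.
\end{remark}

\begin{remark}
The range cannot be enlarged to $s\le cN^{2/3}$. For Gaussian $X$ and $\Sigma=1$, the rate function at speed $N^2$ is explicit and is not a cubic near the edge~\cite{VMB}. On that scale universality is lost as well: for entries $\pm N^{-1/2}$ one always has $\mu_1\ge N^{-1}\Tr\Sigma$.
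\end{remark}

\begin{corollary}\label{cor gauss}
If $X$ is Gaussian, then \eqref{goal} and \eqref{eq main} hold for every real positive-definite $\Sigma$ satisfying Assumption~\ref{ass Sigma}.
\end{corollary}

We do not treat non-diagonal $\Sigma$ together with non-Gaussian $X$, and we do not determine the lower order terms in the exponent of \eqref{eq main}.

\subsection{Applications}

Arguing along subsequences, we obtain a uniform version of \eqref{eq main}. For every $\epsilon>0$ there are $s_0,c>0$ such that, for large $N$,
\[
\ee^{-(1+\epsilon)s^3/24}\le F_{1,N}(-s)\le\ee^{-(1-\epsilon)s^3/24},\qquad(s_0\le s\le cN^{2/3}).
\]
Since $\mu_1\ge0$, monotonicity then gives $F_{1,N}(-s)\le C\ee^{-s^3/C}$ for all $s\ge0$. This extends the left tail inequality of~\cite{LR} to general populations and entries.

For a combinatorial example, let $M=N$ and $\Sigma=1$, so that $E_+=4$ and $\gamma_0^3=1/16$. If $N^{-2/3}\ll\epsilon\ll1$, then the number of $N\times N$ matrices with entries $\pm1$ and operator norm at most $(2-\epsilon)\sqrt N$ is $2^{N^2}\exp(-(1+o(1))N^2\epsilon^3/6)$.

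\section{Preliminaries}\label{sec prelim}

\subsection{Notations}

We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of $N$, and $a\asymp b$ if $a\lesssim b\lesssim a$. The size of the deviation is a sequence $\delta\equiv\delta(N)\to0$, and we set
\begin{equation}\label{scales}
n\deq N\delta^{3/2},\qquad\Delta_0\deq N\delta^2=n\delta^{1/2},\qquad L\deq\log(1/\delta),\qquad\kappa\deq1/100.
\end{equation}
We always assume that $n\to\infty$. Replacing $\Sigma$ by $\gamma_0\Sigma$, we also assume that $\gamma_0=1$. Put
\[
\xi\deq\xi_+,\qquad b_\alpha\deq1/\sigma_\alpha,\qquad m_\alpha\deq(b_\alpha-\xi)^{-1},\qquad\wt m\deq\frac1N\sum_\alpha m_\alpha=E_+-1/\xi.
\]
All these numbers are $\asymp1$. Since $b_\alpha m_\alpha=1+\xi m_\alpha$, the definitions \eqref{edge} give the sum rules
\begin{equation}\label{sum rules}
\frac1N\sum_\alpha(b_\alpha m_\alpha-1)=E_+\xi-1,\qquad\frac1N\sum_\alpha b_\alpha m_\alpha^2=E_+,\qquad\frac1N\sum_\alpha b_\alpha m_\alpha^3=\xi.
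\end{equation}

\subsection{Quadratic forms under a change of measure}

Let $\zeta\in\R^N$ have independent centered entries of variance one with
\begin{equation}\label{weak four}
u^4\,\P(|\zeta_j|>u)\le C,\qquad(u>0).
\end{equation}
For a probability measure $\nu$ on $\R^N$, let $\caH(\nu)$ be its relative entropy with respect to the law of $\zeta$. For a matrix $\sB\ge0$ set
\[
\fd_\nu(\sB)\deq\Tr\sB-\E_\nu\,\zeta^*\sB\zeta,\qquad[\sB]^2\deq\Tr\sB^2+L\sum_j\sB_{jj}^2.
\]
The first lemma bounds from below the entropy needed to decrease a quadratic form. It is proved in Appendix~\ref{app A}.

\begin{lemma}\label{lem upper}
If $0\le\sB\le1/16$, then
\begin{equation}\label{sharp entropy}
\fd_\nu(\sB)\le\caH(\nu)+\Tr\sB^2+CL\sum_j\sB_{jj}^2+CN\delta^{10}.
\end{equation}
For every $\sB\ge0$,
\begin{equation}\label{rough entropy}
\fd_\nu(\sB)\lesssim[\sB]\big(\caH(\nu)+N\delta^{10}\big)^{1/2},\qquad
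\E_\nu(\Tr\sB-\zeta^*\sB\zeta)_+^2\lesssim[\sB]^2\big(1+\caH(\nu)+N\delta^{10}\big).
\end{equation}
\end{lemma}

The second lemma, proved in Appendix~\ref{app B}, constructs a measure that nearly attains \eqref{sharp entropy}. It matters that its covariance is controlled in operator norm.

\begin{lemma}\label{lem trial}
For every $\epsilon>0$ there are $c_\epsilon,C_\epsilon>0$ with the following property. If $0\le\sC\le c_\epsilon$, then $\zeta$ can be coupled to a vector $\zeta'=\zeta+\chi$, with law $\nu'$, such that
\begin{equation}\label{trial 1}
\caH(\nu')\le(1+\epsilon)\Tr\sC^2,\qquad\E\,\zeta'\zeta'^*\le1-2\sC+\epsilon\|\sC\|+2\max_j\sC_{jj},
\end{equation}
and, for every $\sB\ge0$,
\begin{equation}\label{trial 2}
\E\,\chi^*\sB\chi\le C_\epsilon\sum_j\sB_{jj}(\sC^2)_{jj}^{1/2}+C_\epsilon\min\Big\{\|\sC\|^2\Tr\sB,\ \|\sC\|\,(\Tr\sC^2\,\Tr\sB^2)^{1/2}\Big\}.
\end{equation}
\end{lemma}

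\section{The Free Energy and Proof of the Main Result}\label{sec main proof}

We will reduce Theorem~\ref{thm main} to the following situation, which is assumed in Sections~\ref{sec lin}--\ref{sec loop}.

\begin{assumption}\label{ass work}
The population is diagonal, satisfies Assumption~\ref{ass Sigma}, and has $\gamma_0=1$. The entries of $\sqrt NX$ are independent and centered, have variance one and satisfy \eqref{weak four}. For every $\epsilon>0$,
\begin{equation}\label{start}
\liminf_N\P(\mu_1<E_++\epsilon\delta)>0.
\end{equation}
Finally, one of the following holds:
\begin{itemize}
\item[(I)] $\Delta_0\to0$ and $|x_{\alpha j}|\le\eta$, where $\eta>0$ is a small constant chosen in the proof of Lemma~\ref{lem deloc};
\item[(II)] $\inf_N\Delta_0>0$.
\end{itemize}
\end{assumption}

For real $z>\mu_1$ let $R(z)\deq(z-Q)^{-1}$ and $g(z)\deq N^{-1}\Tr R(z)$. We use the rescaled variables
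\[
E=E_++e\delta,\qquad a_N\deq\delta^{-1/2}(g(E)-\xi).
\]
For $t\ge0$ and $p>0$, define the free energy
\begin{equation}\label{free}
\Lambda_N(t,p)\deq\sup_{e\ge-\delta^{-1/2}}\ \frac1{n^2}\log\E\Big[\mathbf 1(\mu_1<E)\exp\big(-n^2(ta_N+pe)\big)\Big].
\end{equation}
By \eqref{start} and Jensen's inequality,
\begin{equation}\label{soft}
\Lambda_N(0,p)\ge-o(1),\qquad\qquad\Lambda_N(\lambda t,\lambda p)\ge\lambda\Lambda_N(t,p),\quad(\lambda\ge1).
\end{equation}

To describe the limit, let $r,w>0$ solve
\begin{equation}\label{rw}
t=wr^{3/2},\qquad p=\frac{wr}2+\frac{w^2}8.
\end{equation}
For fixed $p$, as $w$ increases from $0$ to $\sqrt{8p}$, both $r$ and $t$ decrease from $\infty$ to $0$. So the solution is unique for $t>0$. Set
\begin{equation}\label{aeh}
\fa\deq\frac{3w}{8\sqrt r}-\sqrt r,\qquad\fe\deq r-w,\qquad\fh\deq\frac{w^2r}{16}+\frac{w^3}{24},\qquad\Lambda(t,p)\deq-t\fa-p\fe-\fh.
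\end{equation}
Differentiation in $r$ and $w$ shows that $\dd\fh=-t\,\dd\fa-p\,\dd\fe$. Hence
\begin{equation}\label{model}
\partial_t\Lambda=-\fa,\qquad\Lambda(0,p)\deq\lim_{t\searrow0}\Lambda(t,p)=\max_{w>0}\Big(pw-\frac{w^3}{24}\Big)=\frac23\,p\sqrt{8p}.
\end{equation}
As $t\to\infty$ we have $w\to0$ and $w^2r\to0$. Using $wr=2p-w^2/4$, we find
\begin{equation}\label{model infinity}
\fh\to0,\qquad\Lambda(t,p)=pr+o(1)=\frac{t^2}{4p}+o(1),\qquad(t\to\infty).
\end{equation}

\begin{proposition}\label{prop free}
Under Assumption~\ref{ass work} we have, for all fixed $t,p>0$,
\begin{equation}\label{eq free}
\Lambda_N(t,p)-\Lambda_N(0,p)\to\Lambda(t,p)-\Lambda(0,p),\qquad\limsup_N\Lambda_N(t,p)\le\Lambda(t,p)+\fh.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm main}]
The necessity of \eqref{tail} and the case of bounded $s_N$ follow from Theorem~\ref{thm known}. By passing to subsequences it remains to prove \eqref{eq main}. Take $\delta=sN^{-2/3}$, so that $n^2=s^3$. We show that
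\begin{equation}\label{to show}
n^{-2}\log\P(\mu_1<E_+-w\delta)\to-w^3/24,\qquad(w>0).
\end{equation}
Letting $w\to1$ from both sides then gives \eqref{eq main}. In Steps 1 and 2 we suppose that Assumption~\ref{ass work} holds.

\emph{Step 1.} Let $\mathcal D_N(p)\deq\Lambda_N(0,p)-\Lambda(0,p)$. By \eqref{eq free}, $\limsup\mathcal D_N(p)\le\fh$ for every $t$. Thus $\limsup\mathcal D_N(p)\le0$ by \eqref{model infinity}. Next, let $0<p'<p$ and $\lambda=p/p'$. By \eqref{soft} and \eqref{eq free},
\[
\mathcal D_N(p)\ge\lambda\mathcal D_N(p')+\lambda\Lambda(t,p')-\Lambda(\lambda t,p)-o(1),\qquad\mathcal D_N(p')\ge-\Lambda(0,p')-o(1).
\]
Let $N\to\infty$ and then $t\to\infty$. By \eqref{model} and \eqref{model infinity}, we get $\liminf\mathcal D_N(p)\ge-\frac23p\sqrt{8p'}$. Since $p'$ is arbitrary, $\Lambda_N(0,p)\to\Lambda(0,p)$ for all $p>0$.

\emph{Step 2.} The function $\phi_N(e)\deq n^{-2}\log\P(\mu_1<E_++e\delta)$ is nondecreasing, and $\Lambda_N(0,p)$ is the supremum of $\phi_N(e)-pe$. The choice $p=w^2/8$ gives $\limsup\phi_N(-w)\le-w^3/24$. For the same $p$, let $e_N$ attain the supremum up to $o(1)$. Then $\Lambda_N(0,p')\ge\Lambda_N(0,p)-(p'-p)e_N-o(1)$ for all $p'>0$. It follows that $e_N\to-\partial_p\Lambda(0,p)=-w$ and $\phi_N(e_N)\to-w^3/24$. As $w$ is arbitrary and $\phi_N$ is monotone, \eqref{to show} follows.

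\emph{Step 3.} In the setting of the theorem, \eqref{start} follows from Theorem~\ref{thm known}. This settles subsequences with $\inf\Delta_0>0$. Suppose now that $\Delta_0\to0$, that is, $n^2=o(N\delta)$.

Let $X'$ be $X$ conditioned on $\max|x_{\alpha j}|\le\eta/2$, an event of probability $1-o(1)$ by \eqref{tail}. The entries of $X'$ are independent, with means $O(N^{-2})$ and variances $N^{-1}+O(N^{-2})$. Center and rescale them to obtain $X''$, which satisfies (I). Up to a deterministic matrix of norm $O(1/N)$, the difference $X'-X''$ has independent centered entries of size $O(1/N)$ and variance $O(N^{-3})$. The matrix Bernstein inequality~\cite{Tr} gives
\[
\P(\|X'-X''\|>\epsilon\delta)\le CN\ee^{-c\epsilon N\delta},
\]
which is eventually smaller than $\ee^{-Kn^2}$ for every $K$. Since $\sqrt{\mu_1}$ is Lipschitz in operator norm, $X''$ satisfies \eqref{start}, and \eqref{to show} passes from $X''$ to $X'$. This proves the lower bound for $X$.

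For the upper bound, consider the rows of $X$ containing an entry of modulus above $\eta/2$. Their number is a sum of independent indicators with total mean $o(1)$, so it exceeds $n^2$ with probability at most $1/\lceil n^2\rceil!$, which is negligible. Otherwise, condition on the set of these rows and delete them. This decreases $\mu_1$ and leaves the corresponding submatrix of $X'$. By \eqref{edge} and Assumption~\ref{ass Sigma}, deleting at most $n^2$ population eigenvalues changes $\xi_+$, $E_+$ and $\gamma_0$ by $O(n^2/N)=o(\delta)$. So Assumption~\ref{ass Sigma} and \eqref{start} persist. Apply the preceding paragraph to the worst set of deleted rows for each $N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor gauss}]
The law of $X$ is invariant under left multiplication by orthogonal matrices, so we may diagonalize $\Sigma$.
\end{proof}

\section{Linearization of $Q$}\label{sec lin}

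\subsection{Schur complement and resolvent identities}

We use $j$ for columns of $X$, $\alpha$ for rows, and $J$ for an index of either kind. Put $m_j\deq\xi$. The matrix
\[
H(z)\deq\begin{pmatrix}z&-X^*\\-X&\Sigma^{-1}\end{pmatrix}
\]
is positive definite exactly when $z>\mu_1$. Its inverse $G(z)$ is then decreasing in $z$, with diagonal blocks $R(z)$ and $z\Sigma^{1/2}(z-\caQ)^{-1}\Sigma^{1/2}$. Write $G_J\deq G_{JJ}$ and $\wt g\deq N^{-1}\sum_\alpha G_\alpha$. Since $Q$ and $\caQ$ have the same nonzero eigenvalues,
\begin{equation}\label{tilde g}
0\le-\partial_z\wt g=N^{-1}\Tr\Sigma\caQ(z-\caQ)^{-2}\le-\sigma_1z\,\partial_zg.
\end{equation}

A superscript $(J)$ means that the index $J$ has been deleted from $H$; we pad $G^{(J)}$ with zeros. The difference $G-G^{(J)}$ is the nonnegative rank-one matrix $G_{\cdot J}G_{J\cdot}/G_J$. In particular, deleting an index decreases $g$, $\wt g$, $\Tr R^2$ and all diagonal entries of $G$. Let $x_J$ be the row or column of $X$ with index $J$, and set
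\[
y_J\deq x_J^*G^{(J)}x_J,\qquad D_J\deq\partial_z(H_{JJ}-y_J).
\]
Schur's formula gives
\begin{equation}\label{schur}
G_J=\frac1{H_{JJ}-y_J},\qquad\Tr R-\Tr R^{(J)}=G_JD_J.
\end{equation}
Here $D_j\ge1$, $y_\alpha=x_\alpha^*R^{(\alpha)}x_\alpha$ and $D_\alpha=x_\alpha^*(R^{(\alpha)})^2x_\alpha$. Define
\[
S_\alpha\deq G_\alpha-m_\alpha-m_\alpha^2(y_\alpha-\xi)=m_\alpha^2G_\alpha(y_\alpha-\xi)^2=(G_\alpha-m_\alpha)^2/G_\alpha.
\]
Since $0\le y_\alpha<b_\alpha$, we have
\begin{equation}\label{S bounds}
b_\alpha G_\alpha\ge1,\qquad(y_\alpha-\xi)^2\lesssim S_\alpha\lesssim G_\alpha,\qquad|G_\alpha-m_\alpha|\lesssim S_\alpha^{1/2}+S_\alpha.
\end{equation}
Now $N(zg-1)=\Tr QR=\sum_\alpha(b_\alpha G_\alpha-1)$. This identity, its derivative in $z$ and \eqref{sum rules} yield
\begin{align}
zg-E_+\xi&=\frac1N\sum_\alpha b_\alpha(G_\alpha-m_\alpha),\label{id0}\\
(z-E_+)g&=\frac1N\sum_\alpha b_\alpha\big(m_\alpha^2(y_\alpha-g)+S_\alpha\big),\label{id1}\\
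\sum_\alpha b_\alpha G_\alpha^2D_\alpha&=\Tr QR^2=z\Tr R^2-Ng.\label{id2}
\end{align}

\subsection{A rough large deviation bound}

\begin{lemma}\label{lem LD}
Let $\ell\deq\delta^{1+\kappa}$. For large $N$ and every $z$ with $|z-E_+|\le\delta^{1/4}$,
\[
\P\big(\mu_1\le z-\ell,\ |g(z)-\xi|+|\wt g(z)-\wt m|>\delta^\kappa\big)\le\exp(-n^2\delta^{-2/3}).
\]
\end{lemma}

\begin{proof}
Suppose not, and let $\P'$ be $\P$ conditioned on this event. Its relative entropy is at most $N^2\delta^{7/3}$. Apply the chain rule to the rows, average over their order, and consider the last $K\deq\lceil N\delta^{1+3\kappa}\rceil$ terms. One of them is at most $N\delta^{4/3-3\kappa}$. Hence there is a set $I$ of at least $M-K$ rows such that
\[
\frac1{|I|}\sum_{\alpha\in I}\E'\caH_\alpha\le N\delta^{4/3-3\kappa},
\]
where $\caH_\alpha$ is the relative entropy of the $\P'$-law of row $\alpha$ given the rows in $I\setminus\{\alpha\}$.

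Delete the rows outside $I$. Both diagonal blocks of $G$ have norm $O(1/\ell)$, so $g$ and $\wt g$ change by $O(K/(N\ell))=O(\delta^{2\kappa})$. From now on all quantities refer to the smaller matrix. For it, \eqref{id0} and \eqref{id1} hold up to errors $O((1+g)K/N)$.

We have $[R^{(\alpha)}/N]^2\lesssim Lg/(N\ell)$ and $g-g^{(\alpha)}\le1/(N\ell)$. By \eqref{rough entropy} and the Cauchy--Schwarz inequality,
\[
\frac1N\sum_{\alpha\in I}\E'(g-y_\alpha)_+\lesssim\big(L\delta^{1/3-4\kappa}\,\E'g\big)^{1/2}+\frac1{N\ell}\lesssim\delta^{1/8}(1+\E'g).
\]
As $y_\alpha<b_\alpha\lesssim1$, this implies $\E'g\lesssim1$. Then \eqref{id1} gives $N^{-1}\sum_\alpha\E'S_\alpha\lesssim\delta^{1/8}$. By \eqref{S bounds} and \eqref{id0}, we obtain $\E'|g-\xi|+\E'|\wt g-\wt m|\lesssim\delta^{1/16}$. This contradicts the definition of $\P'$, because $\delta^{1/16}+\delta^{2\kappa}\ll\delta^\kappa$.
\end{proof}

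\section{Free Energy Flow}\label{sec flow}

Fix $p>0$ and $t_1\ge1$; constants may depend on them. Let $t_0\deq\delta^{(1-\kappa)/2}$. Unless $t$ is said to be fixed, all estimates are uniform in $t\in[t_0,t_1]$. Put
\[
\theta\deq tn\delta,\qquad\Pi_0\deq pN^2\delta^2=pN\Delta_0,
\]
so that the exponent in \eqref{free} is $-\theta N(g(E)-\xi)-\Pi_0(E-E_+)$. Note that $\theta N\ge n^2\delta^{-\kappa/2}$.

\subsection{The tilted measure}

Taking $e=2$ and using \eqref{start} and Lemma~\ref{lem LD}, we see that $\Lambda_N(t,p)\ge-C\delta^{-1/2}$. Since $g>0$, only $|E-E_+|\lesssim\delta^{1/2}$ matters in \eqref{free}. In that range the integrand is at most $\exp(Cn^2\delta^{-1/2})$, so the exceptional event of Lemma~\ref{lem LD} can be neglected. Outside this event, $\mu_1<E$ implies $g(E)\ge g(E+\ell)\ge\xi-\delta^\kappa$ and $g(E+\ell)\le\xi+\delta^\kappa$. As $t_0\delta^{\kappa-1/2}\to0$ and $\ell=o(\delta)$, these two inequalities give the upper and the lower bound in
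\begin{equation}\label{initial}
\Lambda_N(t_0,p)=\Lambda_N(0,p)+o(1).
\end{equation}

For $t>0$ the expectation in \eqref{free} is continuous in $e$. \emph{From now on $E=E_++e\delta$ is a maximizer}, and $\hP$ is the probability measure with density proportional to $\mathbf 1(\mu_1<E)\,\ee^{-\theta\Tr R(E)}$. The normalizing constant is at least $\exp(-Cn^2\delta^{-1/2})$. Resolvents are evaluated at $E$ unless indicated otherwise. We write
\[
\av{Y_\alpha}\deq\frac1N\sum_\alpha\hE Y_\alpha,\qquad\|Y_\alpha\|_k\deq\av{|Y_\alpha|^k}^{1/k},\qquad\Pi\deq\theta\Tr R^2,\qquad\Delta_J\deq\theta G_JD_J.
\]
Jensen's inequality gives
\begin{equation}\label{subgradient}
\Lambda_N(t',p)\ge\Lambda_N(t,p)-(t'-t)\,\hE a_N,\qquad\Lambda_N(t,p)\le-t\,\hE a_N-pe.
\end{equation}
So $-\hE a_N$ is a subgradient of the convex function $\Lambda_N(\cdot,p)$.

By \eqref{schur}, the $\hP$-law of $x_J$ given the other entries has density $\ee^{-\Delta_J}/Z_J$ with respect to its original law. Here $Z_J\le1$ is the normalization, and $\Delta_J\deq\infty$ if $y_J\ge H_{JJ}$. For a row $\alpha$, let $\nu_\alpha$ be the conditional law of $\zeta=\sqrt Nx_\alpha$. We abbreviate $\E_{\nu_\alpha}$, $\fd_{\nu_\alpha}$, $\caH(\nu_\alpha)$ by $\hE_\alpha$, $\fd_\alpha$, $\caH_\alpha$. Then
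\begin{equation}\label{gibbs}
\caH_\alpha+\hE_\alpha\Delta_\alpha=-\log Z_\alpha.
\end{equation}

We say that an event has \emph{high probability} if its complement has $\hP$-probability $O(N^{-D})$, where $D$ is a sufficiently large absolute constant.

\begin{lemma}\label{lem pressure}
We have $\hE\Pi\le\Pi_0$, and $\|\Pi\|_k\lesssim\Pi_0/t$ for each fixed $k$. With high probability,
\begin{equation}\label{good 1}
|g(E)-\xi|+|g(E+\delta^{1/2})-\xi|+|\wt g(E)-\wt m|\lesssim\delta^{\kappa/4},\qquad\Pi/N\lesssim1+\Delta_0.
\end{equation}
\end{lemma}

\begin{proof}
Since $E$ is a maximizer,
\begin{equation}\label{contact}
\hE\Big[\mathbf 1(\mu_1<E+h)\exp\Big(\theta\Tr\frac{hR^2}{1+hR}\Big)\Big]\le\ee^{\Pi_0h},\qquad(E+h\ge E_+-\delta^{1/2}).
\end{equation}
Jensen's inequality and $h\searrow0$ give $\hE\Pi\le\Pi_0$. With $h=\ell$ we find that $g(E)-g(E+\ell)\le\delta^{\kappa/4}$ outside an event of probability $\exp(pn^2-n^2\delta^{-\kappa/4})$. Note that $n^2\delta^{-\kappa/4}\ge N^{\kappa/6}$. Lemma~\ref{lem LD} at $E+\ell$ and at $E+\delta^{1/2}$, together with \eqref{tilde g}, now proves the first bound in \eqref{good 1}.

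Next take $h=n/\Pi_0$ and call the exponent on the left of \eqref{contact} $n\omega$. Then $\hP(\omega>1+u/n)\le\ee^{-u}$. If $h\|R\|\ge1$, then $n\omega\ge\theta\|R\|/2$. Therefore
\begin{equation}\label{Pi omega}
\Pi\le\Pi_0\,\omega(1+h\|R\|)\lesssim\Pi_0\Big(\omega+\frac{\omega^2}{tn}\Big).
\end{equation}
This gives the moment bounds. With high probability $\omega\le1+(\log N)^2/n\lesssim1+L^2/n$, since $N=n\delta^{-3/2}$. Then $\Pi/N\lesssim\Delta_0+\delta^{1/2}L^2+L^4\delta^{1/2}/t\lesssim1+\Delta_0$.
\end{proof}

We have $G_J\lesssim\|R\|$, $\Delta_J\le\theta\|R\|$ and $\|R\|^2\le\Pi/\theta$. Also $0\le\caH_\alpha\le-\log Z_\alpha$ and $\hE Z_\alpha^{-1}\le\exp(Cn^2\delta^{-1/2})$. Thus the moments of all these variables grow at most polynomially in $N$. In the expectations below we may therefore discard the complement of an event of high probability, and we do so without comment.

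\begin{lemma}\label{lem deloc}
With high probability, $\max_J\Delta_J\lesssim\Delta_0+(\log N)^2$ and
\begin{gather}
\max_JG_J\lesssim1\ \text{ in case {\rm(I)}},\qquad\max_J\Delta_J\lesssim L^2\Delta_0\ \text{ in case {\rm(II)}},\label{good 2}\\
\max_jR_{jj}\lesssim L^2\delta^{-1/2}/t,\qquad\frac1N\sum_jR_{jj}^2\lesssim\delta^{-1/2+\kappa/5}/t.\label{good 3}
\end{gather}
Moreover, $\|\Delta_\alpha\|_3\lesssim\Delta_0/t$.
\end{lemma}

\begin{proof}
Assume \eqref{good 1} and resample $x_J$ from its original law. The mean of $y_J$ is $g^{(J)}$ or $\wt g^{(J)}$, so it is at most $H_{JJ}-1/m_J+o(1)$. By \eqref{tilde g}, the mean of $\theta D_J$ is $O(\Pi/N)$. By Markov's inequality, $G_J\lesssim1$ and $\theta D_J\lesssim\Pi/N$ hold together with probability bounded below. Hence
\begin{equation}\label{Z rough}
-\log Z_J\lesssim1+\Delta_0.
\end{equation}
As $\hE[Z_J\ee^{\Delta_J}]\le1$, we have $\hP(\Delta_J>-\log Z_J+u)\le\ee^{-u}$. This proves the first claim.

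\emph{Case} (II). The same tail bound gives $\|\Delta_\alpha\|_3\lesssim\Delta_0$. Since $N=\Delta_0\delta^{-2}$, it also gives \eqref{good 2}. The first bound in \eqref{good 3} follows from $R_{jj}\le\Delta_j/\theta$. For $R'\deq R(E+\delta^{1/2})$ we have $R'^2\le\delta^{-1/2}(R-R')$, and therefore
\[
R_{jj}^2\le2(R'^2)_{jj}+2(R-R')_{jj}^2\le2\big(\delta^{-1/2}+R_{jj}\big)(R-R')_{jj}.
\]
Summing over $j$ and using \eqref{good 1} gives the second bound.

\emph{Case} (I). Here \eqref{good 3} follows from \eqref{good 2}. Let $C_1\deq3\max_Jm_J$, and let $z_J$ be the smallest $z\ge E$ at which all diagonal entries of $G^{(J)}(z)$ are at most $C_1$. It does not depend on $x_J$. Write $y_J(z_J)=|\sB^{1/2}x_J|^2$, where $\sB$ is the relevant diagonal block of $G^{(J)}(z_J)$. The columns of $\sB^{1/2}$ have norm at most $\sqrt{C_1}$. By \eqref{good 1}, $\|\sB\|/N\lesssim(\theta N)^{-1/2}\le N^{-\kappa/8}$.

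Under the original law, the probability that $x_J$ has more than $2D+2$ entries of modulus above $N^{-1/10}$ is $O(N^{-D-1})$. Otherwise these entries contribute at most $(2D+2)\eta\sqrt{C_1}$ to $|\sB^{1/2}x_J|$. Centering the remaining entries changes this norm by $o(1)$. To them we apply Talagrand's inequality~\cite{KR}: if $V$ is a sum of independent centered vectors of norm at most $U$, then
\[
\P(|V|\ge\E|V|+u)\le\exp\Big(-\frac{cu^2}{\|\E VV^*\|+U\E|V|+Uu}\Big).
\]
Here $U\lesssim N^{-1/10}$ and $\|\E VV^*\|\le\|\sB\|/N$. If $\eta$ is small enough, we conclude that $y_J(z_J)\le N^{-1}\Tr\sB+1/(4m_J)$ outside an event of probability $O(N^{-D-1})$. By \eqref{Z rough} the conditional densities are bounded, so with high probability this holds for all $J$.

Let $z_*$ be the smallest $z\ge E$ with $\max_JG_J(z)\le C_1$. Then $z_*\ge z_J$, so $y_J(z_*)\le y_J(z_J)$, and hence $G_J(z_*)\le2m_J<C_1$ for all $J$. By continuity $z_*=E$. This proves \eqref{good 2}.

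Finally, $\E x_{\alpha j}^6\lesssim N^{-2}$ and $((R^{(\alpha)})^2)_{jj}\le\|R^{(\alpha)}\|R^{(\alpha)}_{jj}\lesssim\|R^{(\alpha)}\|$. Rosenthal's inequality for the vector $R^{(\alpha)}x_\alpha$ gives, under the original law of $x_\alpha$,
\begin{equation}\label{third moment}
\E(\theta D_\alpha)^3\lesssim(\Pi^{(\alpha)}/N)^3+\theta\,(\Pi^{(\alpha)}/N)^2\lesssim(\Pi^{(\alpha)}/N)^3.
\end{equation}
Since $G_\alpha$ and $1/Z_\alpha$ are bounded, $\|\Delta_\alpha\|_3\lesssim\Delta_0/t$ follows from Lemma~\ref{lem pressure}.
\end{proof}

\subsection{Resampling one row}

On the event of Lemmas~\ref{lem pressure} and~\ref{lem deloc}, the bounds on $\Pi$ and $R_{jj}$ pass to $\Pi^{(\alpha)}$ and $R_{jj}^{(\alpha)}$, and $g^{(\alpha)}=g-\Delta_\alpha/(\theta N)=\xi+o(1)$. We work on the event that the minor satisfies these bounds; this event does not depend on $x_\alpha$. For $0<\tau<1$ define
\[
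\bar G_\alpha\deq\frac1{b_\alpha-g^{(\alpha)}(E)},\qquad\sA\deq\frac{\theta\bar G_\alpha}NR^{(\alpha)}(E)^2,\qquad\sC_\tau\deq\frac{\theta\bar G_\alpha}NR^{(\alpha)}(E+\tau\delta)^2.
\]
Replacing $y_\alpha$ by its original mean turns $\Delta_\alpha$ into $\zeta^*\sA\zeta$. The matrix $\sC_\tau$ is a version of $\sA$ without large eigenvalues. For fixed $t$ and $\tau$ we have $(\sC_\tau)_{jj}\lesssim\delta^{3/2}R_{jj}^{(\alpha)}$. With \eqref{good 3} this gives
\begin{equation}\label{C bounds}
\|\sC_\tau\|\lesssim\delta^{1/2},\qquad\Tr\sC_\tau^2\lesssim\delta^{1/2}\,\Pi^{(\alpha)}/N,\qquad\max_j(\sC_\tau)_{jj}\lesssim L^2\delta,\qquad L\sum_j(\sC_\tau)_{jj}^2=o(n\delta).
\end{equation}

\begin{lemma}\label{lem Z}
Let $\sC=0$, or let $t,\tau$ be fixed and $\sC=\sC_\tau$. Then
\[
-\log Z_\alpha\le\Tr\sA-2\Tr\sA\sC+\Tr\sC^2+\mathcal R_\alpha,\qquad\|\mathcal R_\alpha\|_1=o(n\delta\,t^{-3/2}).
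\]
\end{lemma}

\begin{proof}
We condition on the minor and drop the index and the superscript $\alpha$. Regard $y$, $D$, $\Delta$ and $U\deq\min\{|y-g|,1\}$ as functions of $\sqrt Nx_\alpha$. Let $\zeta$ have the original law and let $\zeta'=\zeta+\chi$ be given by Lemma~\ref{lem trial}; if $\sC=0$, take $\chi=0$. Put $\vartheta^2\deq\E U(\zeta)^2+\E U(\zeta')^2$. We claim that, for some $c>0$,
\begin{equation}\label{vartheta}
\vartheta^2\lesssim\frac\delta t\Big(\frac1n+\delta^c\Big)\Big(1+\frac\Pi{\Pi_0}\Big).
\end{equation}
The off-diagonal part of $y(\zeta)$ has variance at most $2N^{-2}\Tr R^2$. In the diagonal part, truncate each $R_{jj}\zeta_j^2/N$ at $1$ and use \eqref{weak four}. This gives
\[
\E U(\zeta)^2\lesssim N^{-2}\Big(\Tr R^2+\log N\sum_jR_{jj}^2\Big),
\]
which obeys \eqref{vartheta} by \eqref{good 3} and $\log N\lesssim n+L$. Next, \eqref{trial 2}, \eqref{good 3} and \eqref{C bounds} give
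\[
\E y(\chi)\lesssim\frac{(\Tr\sC^2)^{1/2}}N\Big(\sum_jR_{jj}^2+\delta\Tr R^2\Big)^{1/2}\lesssim\delta^{1+c}(1+\Pi/\Pi_0).
\]
Since $\sqrt y$ is a norm and $U\asymp\min\{|\sqrt y-\sqrt g|,1\}$, the claim follows. In particular $\vartheta=o(1)$, because $\Pi/\Pi_0\lesssim\delta^{-1/2}$.

Let $\caG\deq\{y\le g+c'\}$ with a small constant $c'$. Jensen's inequality under $\nu'(\,\cdot\,|\,\caG)$, and the bound $u\log u\ge-1$ for the density of $\nu'$ on $\caG^c$, give
\[
-\log Z\le\frac{\E_{\nu'}[\Delta\mathbf 1_\caG]+\caH(\nu')+\P(\zeta\notin\caG)}{\nu'(\caG)}-\log\nu'(\caG).
\]
Both laws give $\caG^c$ mass $O(\vartheta^2)$, and $(b-y)^{-1}\le\bar G+CU$ on $\caG$. Hence
\[
-\log Z\le\E\,\zeta'^*\sA\zeta'+\caH(\nu')+C\theta\,\E[D(\zeta)U(\zeta')]+C\theta\,\E D(\chi)+C\vartheta^2(1+\Pi/N).
\]
By \eqref{trial 1} and \eqref{C bounds}, the first two terms are at most
\[
\Tr\sA-2\Tr\sA\sC+\Tr\sC^2+(C\epsilon+o(1))\,\delta^{1/2}\Pi/N,
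\]
where $C$ does not depend on $\epsilon$. By \eqref{trial 2} and $(\sC^2)_{jj}\le\|\sC\|\sC_{jj}$, we have $\theta\,\E D(\chi)=o(\delta^{1/2})\Pi/N$.

It remains to bound $\theta\,\E[D(\zeta)U(\zeta')]$. In case (I) it is $O(\vartheta\Pi/N)$ by \eqref{third moment}. In case (II) we have $\Pi\lesssim\Pi_0$ and $n\gtrsim\delta^{-1/2}$, so $\vartheta^2\lesssim\delta^{1+c}/t$. By \eqref{weak four}, the $L^k$-norm of $\theta D(\zeta)$ is $O(\Delta_0)$ for each $k<2$. H\"older's inequality with $k$ close to $2$ gives the bound $O(\Delta_0\vartheta^{2-2/k})=o(n\delta\,t^{-1/2})$.

Now average over the minor, using $\hE\Pi\le\Pi_0$, $\|\Pi/N\|_2\lesssim\Delta_0/t$ and $\hE\vartheta^2=o(\delta/t)$. Since $\epsilon$ is arbitrary, the lemma follows.
\end{proof}

\subsection{A priori bounds along the flow}

Let $z\ge E$. By \eqref{id2} we have $\av{\Delta_\alpha}\lesssim\Delta_0$. As $G_\alpha D_\alpha$ decreases in $z$,
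\begin{equation}\label{g minor}
\av{g(z)-g^{(\alpha)}(z)}\le\av{\Delta_\alpha}/(\theta N)\lesssim\delta/(tn).
\end{equation}
By \eqref{good 3},
\begin{equation}\label{R norm}
\av{[R^{(\alpha)}(z)/N]^2}\lesssim N^{-2}\,\hE\Tr R(z)^2+o\big(\delta/(tn)\big)\lesssim\delta/(tn).
\end{equation}
Taking the expectation of \eqref{id1} and using \eqref{rough entropy} and \eqref{g minor}, we obtain
\begin{equation}\label{rough loop}
\av{b_\alpha S_\alpha(z)}\le(z-E_+)\,\hE g(z)+C\big(\av{\caH_\alpha}+N\delta^{10}\big)^{1/2}\av{[R^{(\alpha)}(z)/N]^2}^{1/2}+\frac{C\delta}{tn},
\end{equation}
with $C$ independent of $z$.

\begin{lemma}\label{lem apriori}
We have $\|a_N\|_2\lesssim t^{-2/3}$. If $t>0$ and $u\ge0$ are fixed and $z=E+u\delta$, then
\begin{equation}\label{fixed t}
|e|\lesssim1,\qquad\av{\caH_\alpha}\lesssim n\delta,\qquad\av{S_\alpha(z)}\lesssim\delta,\qquad\|g(z)-\xi\|_2\lesssim\delta^{1/2},
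\end{equation}
and $\Pi/\Pi_0\to1$ in $\hP$-probability.
\end{lemma}

\begin{proof}
Write $\av{S_\alpha}=v^2\delta$, $\av{\caH_\alpha}=\bar h\,n\delta$ and $e_+=\max\{e,0\}$. On \eqref{good 1} we have $N^{-1}\sum_\alpha S_\alpha\lesssim\wt g\lesssim1$. Hence \eqref{S bounds} and \eqref{id0} give
\begin{equation}\label{a by v}
\|a_N\|_2\lesssim1+v.
\end{equation}
By \eqref{R norm} and \eqref{rough loop},
\begin{equation}\label{v by h}
v^2\lesssim e_++\big((1+\bar h)/t\big)^{1/2}+1/t.
\end{equation}

To bound $\bar h$, we average \eqref{gibbs} with weights $b_\alpha m_\alpha$. Lemma~\ref{lem Z} with $\sC=0$ and the second sum rule give
\[
\av{-b_\alpha m_\alpha\log Z_\alpha}\le\hE\big[(E_++C|g-\xi|)\,\Pi/N\big]+Cn\delta\,t^{-3/2}.
\]
On the other hand, \eqref{id2} gives
\[
\av{b_\alpha m_\alpha\Delta_\alpha}\ge E\,\hE\Pi/N-C\theta-C\av{\Delta_\alpha(S_\alpha^{1/2}+S_\alpha)}.
\]
Here $\av{\Delta_\alpha S_\alpha^{1/2}}\lesssim n\delta\,v/t$. By \eqref{good 2}, we have $S_\alpha\lesssim S_\alpha^{1/2}$ in case (I), and $\av{\Delta_\alpha S_\alpha}\lesssim L^2\Delta_0\delta v^2\lesssim n\delta v^2$ in case (II). The leading terms of the two displays cancel up to $|E-E_+|\Pi_0/N\lesssim n\delta$. Using \eqref{a by v}, we get
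\begin{equation}\label{h by v}
\bar h\lesssim t^{-3/2}+v/t+v^2.
\end{equation}
Together, \eqref{v by h} and \eqref{h by v} imply $v\lesssim t^{-2/3}+e_+^{1/2}$.

Let $\Lambda_-(t)$ be the negative part of $\Lambda_N(t,p)$. The second inequality in \eqref{subgradient} now gives $e_+\lesssim1+\Lambda_-$. The first then gives $|\partial_t\Lambda_N|\lesssim t^{-2/3}+\Lambda_-^{1/2}$ for almost every $t$. Since $\Lambda_-(t_0)=o(1)$ by \eqref{soft} and \eqref{initial}, Gronwall's lemma shows that $\Lambda_-\lesssim1$ on $[t_0,t_1]$. Hence $e_+\lesssim1$ and $\|a_N\|_2\lesssim t^{-2/3}$.

Let $t$ be fixed. Then $\bar h\lesssim1$ by \eqref{h by v}. Since $S_\alpha\ge0$, \eqref{rough loop} gives $e\ge-C$ as well as $\av{S_\alpha(z)}\lesssim\delta$. The bound on $g(z)$ follows as in \eqref{a by v}. Because $e$ is bounded, \eqref{contact} applies to both $h=n/\Pi_0$ and $h=-n/\Pi_0$. For these values $|h|\|R\|\le|h|(\Pi/\theta)^{1/2}\to0$ in probability, so the exponent in \eqref{contact} is $\pm(1+o(1))\,n\Pi/\Pi_0$. Markov's inequality yields $\Pi/\Pi_0\to1$.
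\end{proof}

\section{The Loop Equation}\label{sec loop}

In this section $t$ and $p$ are fixed. We first record some consequences of Section~\ref{sec flow}, valid at $z=E+u\delta$ for fixed $u\ge0$:
\begin{gather}
\|(g^{(\alpha)}(z)-y_\alpha(z))_+\|_2=o(\delta^{1/2}),\qquad\|y_\alpha(z)-g(z)\|_{3/2}=o(\delta^{1/2}),\label{small 1}\\
\av{\Delta_\alpha S_\alpha(z)}=o(n\delta),\qquad\av{\Delta_\alpha^2G_\alpha}\lesssim\Delta_0^2,\qquad\|\Pi-\Pi^{(\alpha)}\|_2=o(\delta^{1/2}\Pi_0).\label{small 2}
\end{gather}
Indeed, $[R^{(\alpha)}/N]^2\lesssim(1+\Delta_0)/(\theta N)$ with high probability. So, by \eqref{rough entropy}, \eqref{R norm} and \eqref{fixed t}, the square of the first norm is $O(\delta/n+(1+\Delta_0)/N)=o(\delta)$. By \eqref{id1}, $\av{b_\alpha m_\alpha^2(y_\alpha-g)}\le C\delta$. Together with \eqref{g minor}, these two bounds give $\|y_\alpha-g\|_1=o(\delta^{1/2})$. Interpolation with $\|y_\alpha-g\|_2\lesssim\delta^{1/2}$ completes \eqref{small 1}.

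The first two claims in \eqref{small 2} follow from \eqref{good 2}. In case (I) use $\|\Delta_\alpha\|_3\lesssim\Delta_0$ and $\|S_\alpha\|_{3/2}\lesssim\delta^{2/3}$; in case (II) use $G_\alpha\lesssim1+S_\alpha$ and $\av{S_\alpha}\lesssim\delta$. For the third, $\Pi-\Pi^{(\alpha)}\le2\|R\|\Delta_\alpha\le2(\Pi/\theta)^{1/2}\Delta_\alpha$, whose $L^2$-norm is $O((\delta/n)^{1/2}\Pi_0)$.

\subsection{The response of a row}

\begin{lemma}\label{lem response}
Fix $u>0$ and let $\sB\deq\theta R^{(\alpha)}(E+u\delta)^2/N$. Then $\|\fd_\alpha(\sB)-2\Tr\sA\sB\|_1=o(n\delta)$.
\end{lemma}

\begin{proof}
Fix $0<\tau<\min\{u,1\}$ and let $\sC=\sC_\tau$. In this proof implied constants do not depend on $\tau$, while $o(\cdot)$ refers to $N\to\infty$ at fixed $\tau$. A superscript $\tau$ denotes evaluation at $E+\tau\delta$. Set
\[
\Gamma_\alpha\deq\caH_\alpha+\Tr\sC^2-\fd_\alpha(\sC).
\]
By \eqref{sharp entropy} and \eqref{C bounds}, $\Gamma_\alpha\ge-o(n\delta)$. We first show that this is nearly an equality.

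Let $Y_\alpha\deq\theta(D_\alpha-D_\alpha^\tau)G_\alpha\in[0,\Delta_\alpha]$. By convexity of $y\mapsto(b_\alpha-y)^{-1}$,
\[
\Delta_\alpha=\theta D_\alpha^\tau G_\alpha+Y_\alpha\ge\zeta^*\sC\zeta+Y_\alpha-C\Delta_\alpha(g^{(\alpha)}-y_\alpha)_+.
\]
Insert this in \eqref{gibbs} and use Lemma~\ref{lem Z} and \eqref{small 1}. Up to an error $o(n\delta)$ in $\|\cdot\|_1$,
\begin{equation}\label{gap}
\Gamma_\alpha+2\Tr(\sA-\sC)\sC\le\Tr(\sA-\sC)-\hE_\alpha Y_\alpha.
\end{equation}

Let $\Pi'\deq\theta\Tr(R^2-(R^\tau)^2)$ and $q\deq\hE\Pi'/\Pi_0\in[0,1]$. Subtracting \eqref{id2} at $E+\tau\delta$ from \eqref{id2} at $E$ gives
\begin{equation}\label{difference}
\sum_\alpha b_\alpha\Big(G_\alpha Y_\alpha+\theta D_\alpha^\tau\big(G_\alpha^2-(G_\alpha^\tau)^2\big)\Big)=\theta\Tr Q\big(R^2-(R^\tau)^2\big)\in[E\Pi'-2\delta\Pi,\ E\Pi'].
\end{equation}
In particular $\|Y_\alpha\|_1\lesssim q\Delta_0$. Interpolating with the $L^3$-bounds, we get $\|Y_\alpha\|_2+\|\Pi'/N\|_2\lesssim q^{1/4}\Delta_0$. Since $G_\alpha-G_\alpha^\tau\le\tau\delta\,G_\alpha G_\alpha^\tau D_\alpha$, the second term in the bracket is at most $2\tau\delta\Delta_\alpha^2G_\alpha/\theta$. Its average is $O(\tau n\delta)$ by \eqref{small 2}. Replacing $G_\alpha$ by $m_\alpha$ in the first term, with the help of \eqref{S bounds} and \eqref{small 2}, we arrive at
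\[
\av{b_\alpha m_\alpha Y_\alpha}\ge E_+\hE\Pi'/N-C\big(\tau+q^{1/4}+o(1)\big)n\delta.
\]
The quantity $\Pi'$ is the trace of an increasing function of $Q$. Hence $\Tr(\sA-\sC)\le\bar G_\alpha\Pi'/N$, and \eqref{sum rules} gives
\[
\av{b_\alpha m_\alpha\Tr(\sA-\sC)}\le E_+\hE\Pi'/N+C\big(q^{1/4}+o(1)\big)n\delta.
\]
Since $\Tr(\sA-\sC)\sC\ge0$, it follows from \eqref{gap} that
\begin{equation}\label{gap 2}
\|\Gamma_\alpha\|_1+\av{\Tr(\sA-\sC)\sC}\lesssim\big(\tau+q^{1/4}+o(1)\big)n\delta.
\end{equation}

On the eigenspaces of $Q^{(\alpha)}$ with eigenvalue within $\tau^{1/2}\delta$ of $E$, we have $\sC\gtrsim\delta^{1/2}/\tau$. On the others, $\sA-\sC\le2\tau^{1/2}\sA$. Thus \eqref{gap 2} with $q\le1$ gives, for large $N$,
\begin{equation}\label{high part}
\av{\Tr(\sA-\sC)}\lesssim\tau^{1/2}\Delta_0.
\end{equation}
By the last bound in \eqref{small 2}, this implies $q\lesssim\tau^{1/2}$. Going back to \eqref{gap 2}, we find $\|\Gamma_\alpha\|_1\lesssim\tau^{1/8}n\delta$ for large $N$.

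Finally, $\sB\lesssim\sC$, so $\sC\pm\lambda\sB\ge0$ for all small $\lambda>0$, uniformly in $\tau$. Applying \eqref{sharp entropy} to both matrices yields
\[
\lambda\,|\fd_\alpha(\sB)-2\Tr\sB\sC|\le\Gamma_\alpha+\lambda^2\Tr\sB^2+o(n\delta).
\]
We have $\|\sB\|\lesssim\delta^{1/2}$ and $\av{\Tr\sB^2}\lesssim n\delta$. With \eqref{high part}, we obtain
\[
\limsup_N\,(n\delta)^{-1}\|\fd_\alpha(\sB)-2\Tr\sA\sB\|_1\lesssim\tau^{1/8}/\lambda+\lambda+\tau^{1/2}.
\]
Let $\tau\to0$ and then $\lambda\to0$.
\end{proof}

\subsection{Derivation of the equation}

Let $v_i\deq(E-\mu_i)/\delta$, and let $\varrho_N$ be the measure on $[0,\infty]$ that puts mass $1/(nv_i^2)$ at each $v_i$. Its total mass is $(p/t)\Pi/\Pi_0$. For $u>0$ define
\begin{equation}\label{f and J}
f_N(u)\deq\frac{g(E+u\delta)-\xi}{\delta^{1/2}}=a_N-u\int\frac v{v+u}\,\dd\varrho_N(v),\qquad\caJ_N(u)\deq\int\frac{\dd\varrho_N(v)}{v+u}.
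\end{equation}

\begin{lemma}\label{lem loop}
For each $u>0$, we have $\mathcal E_N\deq1+2t\caJ_N'(u)-2f_N(u)f_N'(u)\to0$ in $\hP$-probability.
\end{lemma}

\begin{proof}
Evaluate $g$, $y_\alpha$, $G_\alpha$, $D_\alpha$, $S_\alpha$ and $g_2\deq N^{-1}\Tr R^2$ at $z=E+u\delta$. Then $g_2=-\delta^{-1/2}f_N'(u)$ and $\theta G_\alpha D_\alpha\le\Delta_\alpha$. In \eqref{id2} we substitute
\[
G_\alpha^2=m_\alpha^2+2m_\alpha^3(y_\alpha-\xi)+(2m_\alpha+G_\alpha)S_\alpha.
\]
By \eqref{small 1} and \eqref{small 2}, we may drop the last term and replace $y_\alpha$ by $g$. The sum rules then show that
\begin{equation}\label{expanded}
\frac1N\sum_\alpha b_\alpha\big(m_\alpha^2+2m_\alpha^3(g-\xi)\big)\,\theta(D_\alpha-g_2)+\theta\xi\big(1-2f_N(u)f_N'(u)\big)
\end{equation}
is $o(n\delta)$ in $L^1(\hP)$.

Multiply \eqref{expanded} by a bounded Lipschitz function $\Phi$ of $(f_N(u),f_N'(u),\caJ_N'(u))$ and take the expectation. Deleting row $\alpha$ changes $f_N(u)$ by at most $\Delta_\alpha/(tn^2)$. It increases every $v_i$, and the derivatives of $(v+u)^{-2}$ and $v^{-2}(v+u)^{-2}$ are bounded in modulus by a constant times that of $v^{-2}$. So it changes the other two arguments of $\Phi$ by $O((\Pi-\Pi^{(\alpha)})/\Pi_0)$. All three changes are $o(\delta^{1/2})$ in $\|\cdot\|_2$, while $\|\theta D_\alpha\|_2+\|\theta g_2\|_2\lesssim\Delta_0$. In the summand with index $\alpha$, we may therefore replace $\Phi$, $g$ and $g_2$ by their values for the minor, at a total cost $o(n\delta)$.

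Now apply $\hE_\alpha$. By Lemma~\ref{lem response}, up to $o(n\delta)$ in $\|\cdot\|_1$,
\[
\hE_\alpha\,\theta(D_\alpha-g_2^{(\alpha)})=-\fd_\alpha(\sB)=-2\Tr\sA\sB=2t\theta\,m_\alpha\caJ_N'(u).
\]
Since $g-\xi=o(1)$ with high probability and $\theta\asymp n\delta$, the third sum rule gives $\hE[\Phi\,\mathcal E_N]\to0$. The arguments of $\Phi$ are tight, and $\mathcal E_N$ is a continuous function of them that is bounded in $L^{3/2}$. As $\Phi$ is arbitrary, every subsequential limit of $\mathcal E_N$ vanishes.
\end{proof}

\subsection{Solution of the equation}

\begin{lemma}\label{lem solve}
We have $\hE a_N\to\fa$. For each $u>0$, $f_N(u)\to f(u)$ and $f_N'(u)\to f'(u)$ in $\hP$-probability, where $f$ is deterministic. Moreover, $f(u)^2-u\to\fe$ and $f'(u)\to0$ as $u\to\infty$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem apriori} the pairs $(a_N,\varrho_N)$ are tight. Let $(a,\varrho)$ be a subsequential limit in law, and define $f$ and $\caJ$ from it as in \eqref{f and J}. The mass of $\varrho$ is $p/t$. By Lemma~\ref{lem loop}, almost surely there is $e'\in\R$ such that
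\begin{equation}\label{limit loop}
f(u)^2=u+e'+2t\caJ(u),\qquad(u>0).
\end{equation}
Letting $u\to0$ and $u\to\infty$, we see that $\varrho$ has no atom at $0$ or at $\infty$, and that $f(u)\sim-\sqrt u$ at infinity. By \eqref{f and J}, $\caJ(u)=p/(tu)-(a-f(u))/u^2$. So $W(u)\deq u^2f(u)-t$ satisfies
\[
W(u)^2=P(u)\deq u^5+e'u^4+2pu^3-2tau^2+t^2
\]
on $\mathbb C\setminus(-\infty,0]$.

By Stieltjes inversion, the reflection of the support of $\varrho$ is the closure of $\{u<0:P(u)<0\}$. It avoids $0$, because $P(0)>0$. It also has no bounded gap: on a gap, $W(u)/u^2=f(u)-t/u^2$ would be strictly decreasing and would vanish at both ends. So it is a half-line $(-\infty,-r]$ with $r>0$.

The zeros of $P$ off this half-line have even order, since $W$ is analytic there. So do the zeros in its interior, since $P$ does not change sign there. Therefore $-W(u)/\sqrt{u+r}$ is a monic quadratic polynomial. Its expansion at $0$ is
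\[
\frac1{\sqrt r}\Big(1-\frac u{2r}+\frac{3u^2}{8r^2}-\frac{5u^3}{16r^3}\Big)\Big(t-au^2+\frac pt\,u^3\Big)+O(u^4).
\]
The coefficients of $u^2$ and $u^3$, and the coefficient of $u^4$ in $P$, give
\[
a=\frac{3t}{8r^2}-\sqrt r,\qquad\frac pt=\frac1{2\sqrt r}+\frac t{8r^3},\qquad e'=r-\frac t{r^{3/2}}.
\]
With $w=tr^{-3/2}$, these equations are \eqref{rw}, $a=\fa$ and $e'=\fe$. Hence the limit is unique and deterministic. The behavior at infinity follows from \eqref{f and J} and \eqref{limit loop}. Finally, $\hE a_N$ converges because $a_N$ is bounded in $L^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop free}]
By \eqref{initial} and \eqref{subgradient},
\[
\Lambda_N(t,p)-\Lambda_N(0,p)=-\int_{t_0}^t\hE a_N\big|_{t'}\,\dd t'+o(1).
\]
The integrand is $O(t'^{-2/3})$ by Lemma~\ref{lem apriori}, and it converges to $\fa$ by Lemma~\ref{lem solve}. Dominated convergence and \eqref{model} prove the first statement.

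For the second, take $z=E+u\delta$ in \eqref{rough loop}. By \eqref{small 1} and Lemma~\ref{lem solve}, $\delta^{-1/2}(y_\alpha(z)-\xi)\to f(u)$ in probability when $\alpha$ is chosen uniformly. Since $S_\alpha=m_\alpha^2G_\alpha(y_\alpha-\xi)^2\ge0$, the third sum rule gives
\[
\av{b_\alpha S_\alpha(z)}\ge\big(\xi f(u)^2-o(1)\big)\delta.
\]
We also have $N^{-2}\hE\Tr R(z)^2=(|f'(u)|+o(1))\,\delta/n$. Hence \eqref{R norm}, \eqref{rough loop} and \eqref{fixed t} imply
\[
\liminf_Ne\ge f(u)^2-u-C|f'(u)|^{1/2},
\]
with $C$ independent of $u$. Letting $u\to\infty$ gives $\liminf e\ge\fe$. By the second inequality in \eqref{subgradient},
\[
\limsup_N\Lambda_N(t,p)\le-t\fa-p\fe=\Lambda(t,p)+\fh.\qedhere
\]
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem upper}}\label{app A}

Let $\varphi_j$ be the characteristic function of $\zeta_j$. Apply $\cos x\le1-x^2/2+\min\{x^2,x^4\}$ to the difference of two independent copies of $\zeta_j$. By \eqref{weak four},
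\[
|\varphi_j(u)|^2\le1-u^2+Cu^4\log(2+1/|u|)\le1-u^2+CLu^4+C\delta^{10}.
\]
Since also $|\varphi_j|\le1$, we get
\[
|\varphi_j(u)|\le\exp\big(-u^2/2+h(u)+C\delta^{10}\big),\qquad h(u)\deq\min\{CLu^4,u^2/2\}.
\]
Note that $h'^2\le8h$ almost everywhere. So $F(v)\deq\sum_jh(v_j)$ satisfies $|\nabla F|^2\le8F$.

Let $0\le\sB\le1/16$. Let $V$ and $V'$ be centered Gaussian vectors with covariances $2\sB$ and $2\sB(1+2\sB)^{-1}$. Then
\[
\E\,\ee^{-\zeta^*\sB\zeta}=\E\prod_j\varphi_j(V_j)\le\ee^{CN\delta^{10}}\det(1+2\sB)^{-1/2}\,\E\,\ee^{F(V')}.
\]
The function $\Psi(\lambda)\deq\log\E\,\ee^{\lambda F(V')}$ is finite on $[0,2]$, since the covariance of $V'$ is at most $1/8$. The Gaussian logarithmic Sobolev inequality~\cite{BLM} gives $\lambda\Psi'-\Psi\le\lambda^2\Psi'/2$, that is, $(\Psi/\lambda)'\le\Psi'/2$. Integrating as in Herbst's argument,
\[
\Psi(1)\le2\,\E F(V')\lesssim L\sum_j\sB_{jj}^2.
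\]
With $\log(1+2x)\ge2x-2x^2$, we obtain
\begin{equation}\label{laplace}
\log\E\exp(\Tr\sB-\zeta^*\sB\zeta)\le\Tr\sB^2+CL\sum_j\sB_{jj}^2+CN\delta^{10}.
\end{equation}
The entropy inequality $\E_\nu Y\le\caH(\nu)+\log\E\,\ee^Y$ now gives \eqref{sharp entropy}.

For general $\sB\ge0$, apply \eqref{laplace} to the spectral truncation $\sB'\deq\min\{\sB,1/16\}\le\sB$, and note that $\Tr(\sB-\sB')\lesssim\Tr\sB^2$. For $Y\deq\Tr\sB-\zeta^*\sB\zeta$, this yields
\[
\log\E\,\ee^{\lambda Y}\le C\lambda^2[\sB]^2+CN\delta^{10},\qquad(\lambda\ge0).
\]
The entropy inequality and optimization in $\lambda$ give the first bound in \eqref{rough entropy}. Chernoff's bound shows that $\E\exp(cY_+^2/[\sB]^2)\le C\ee^{CN\delta^{10}}$. One more use of the entropy inequality gives the second bound.\qed

\section{Proof of Lemma~\ref{lem trial}}\label{app B}

We may assume that $\epsilon$ is small, and it suffices to prove the lemma with $\epsilon$ replaced by a fixed multiple of $\epsilon$. Implied constants depend on $\epsilon$.

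\emph{Construction.} By \eqref{weak four}, there are a constant $K$ and functions $\psi_j$, supported in $[-K,K]$ and bounded by $3K$, such that
\[
\E\psi_j(\zeta_j)=0,\qquad\E\zeta_j\psi_j(\zeta_j)=1,\qquad\E\psi_j(\zeta_j)^2\le1+\epsilon.
\]
Indeed, one can take an affine function restricted to $[-K,K]$. Let $\psi$ be the vector with entries $\psi_j(\zeta_j)$. Choose a smooth $\phi$ with $\phi'(0)=1$, $|\phi'|\le1$, $|\phi''|\lesssim1$ and $|\phi|\le\epsilon/(6K)$.

Give the indices independent labels $l_j$, uniform in $\{1,\dots,k\}$ with $k=\lceil1/\epsilon\rceil$, and put
\[
\sT_{ji}\deq-2\sC_{ji}\mathbf 1(l_i<l_j).
\]
Then $\|\sT\|\le2k\|\sC\|$ and $\Tr\sT\sT^*\le2\Tr\sC^2$. The mean of $\sT+\sT^*$ is $-2(1-1/k)(\sC-\diag\sC)$. We condition on the labels and average over them at the end; by convexity this does not increase the entropy. Set
\[
\beta_j\deq\phi((\sT\psi)_j)-\E\phi((\sT\psi)_j),\qquad\text{so that}\qquad|\beta_j\psi_j|\le\epsilon,\quad\E\beta_j^2\le(1+\epsilon)(\sT\sT^*)_{jj}.
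\]
Go through the indices in order of increasing label. Given the earlier pairs $(\zeta_i,\zeta_i')$, the number $\beta_j$ is known and $\zeta_j$ has its original law. Let $\zeta_j'$ have density $1+\beta_j\psi_j$ with respect to that law, and couple it maximally to $\zeta_j$.

Conditionally on the earlier pairs, $\chi_j=\zeta_j'-\zeta_j$ has mean $\beta_j$, is bounded by $2K$, and is nonzero with probability at most $|\beta_j|$. So the variables $d_j\deq\chi_j-\beta_j$ are martingale differences with
\begin{equation}\label{dj}
\E d_j^2\lesssim\E|\beta_j|\lesssim(\sC^2)_{jj}^{1/2}\le\|\sC\|.
\end{equation}

\emph{Entropy.} We have $(1+x)\log(1+x)\le x+(1+\epsilon)x^2/2$ for $|x|\le\epsilon$. By the chain rule and convexity,
\[
\caH(\nu')\le\tfrac12(1+\epsilon)^2\sum_j\E\beta_j^2\le(1+\epsilon)^3\Tr\sC^2.
\]

\emph{Covariance.} Let $v$ be a unit vector, and put $v_j'\deq v_j(\phi'((\sT\psi)_j)-1)$. Then $\E|v'|^2\lesssim\|\sT\|^2$. By Taylor's formula, resampling $\zeta_i$ changes $v^*(\beta-\sT\psi)$ by at most a constant times
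\[
|(\sT^*v')_i|+\sum_j|v_j|\sT_{ji}^2.
\]
The matrix $(\sT_{ji}^2)$ has row and column sums at most $\|\sT\|^2$, hence norm at most $\|\sT\|^2$. The Efron--Stein inequality~\cite{BLM} therefore gives
\begin{equation}\label{efron}
\E\big(v^*(\beta-\sT\psi)\big)^2\lesssim\|\sC\|^4,\qquad\text{and so}\qquad\E(v^*\beta)^2\lesssim\|\sC\|^2.
\end{equation}
Since $\E\beta_j=0$, the variable $\zeta_j'$ has the same law as $\zeta_j$. Thus the martingale differences $\zeta_j+d_j=\zeta_j'-\beta_j$ have variance at most one. Using \eqref{dj}, \eqref{efron} and $\E\psi\zeta^*=1$, we get
\[
\E(v^*\zeta')^2\le1+2\,\E\big[v^*(\zeta+d)\,v^*\beta\big]+\E(v^*\beta)^2=1+v^*(\sT+\sT^*)v+O(\|\sC\|^{3/2}).
\]
Averaging over the labels proves \eqref{trial 1} if $c_\epsilon$ is small enough.

Finally,
\[
\E\chi^*\sB\chi\le2\sum_j\sB_{jj}\E d_j^2+2\Tr(\sB\,\E\beta\beta^*).
\]
The matrix $\E\beta\beta^*$ has norm $O(\|\sC\|^2)$ and trace $O(\Tr\sC^2)$. Together with \eqref{dj} and the Cauchy--Schwarz inequality, this proves \eqref{trial 2}.\qed

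\end{document}
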